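# A short proof of the Gasparis–Leung theorem on Schreier spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasparis and Leung characterized domination between subsequences of the unit vector basis of a Schreier space of finite order. We prove their theorem from the definitions, using one gliding-hump lemma and four short steps. The proof also shows that the domination relation is the same in all finite orders $k\ge1$.

## 1. Introduction

Write $E<F$ if $\max E<\min F$. The family $S_0$ consists of $\emptyset$ and the singletons of $\mathbb N=\{1,2,\dots\}$. The family $S_{k+1}$ consists of $\emptyset$ and all unions $F_1\cup\dots\cup F_r$ of nonempty members of $S_k$ such that $F_1<\dots<F_r$ and $r\le\min F_1$. In particular, a nonempty set $F$ belongs to $S_1$ exactly when $|F|\le \min F$. It is immediate that each $S_k$ is closed under subsets and that $S_k\subseteq S_{k+1}$.

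For a scalar sequence $x$, put
$$|x|(A)=\sum_{n\in A}|x(n)|,\qquad \|x\|_k=\sup_{F\in S_k}|x|(F).$$
Thus $\|\cdot\|_0$ is the supremum norm, and $\|\cdot\|_1$ always means the first Schreier norm. The Schreier space $X^k$ of Alspach and Argyros [1] is the completion of the space $c_{00}$ of finitely supported sequences under $\|\cdot\|_k$. Its unit vector basis is $(e_n)$, and $X^k_L$ is the closed span of $\{e_l:l\in L\}$.

We say that $(e_{l_n})$ *dominates* $(e_{m_n})$ *in* $X^k$ if there is a constant $C$ such that
$$\Big\|\sum a_ne_{m_n}\Big\|_k\le C\Big\|\sum a_ne_{l_n}\Big\|_k\qquad\text{for all }(a_n)\in c_{00}.$$

**Theorem.** *Let $L=\{l_1<l_2<\cdots\}$ and $M=\{m_1<m_2<\cdots\}$ be infinite subsets of $\mathbb N$, and let $0\le\xi<\omega$. The following are equivalent.*

1. *There are a bounded linear operator $T:X_L^\xi\to X_M^\xi$ and $\delta>0$ such that $\|Te_l\|_0>\delta$ for all $l\in L$.*
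2. *$(e_{l_n})$ dominates $(e_{m_n})$ in $X^k$ for every $k\le\xi$.*
3. *$(e_{l_n})$ dominates $(e_{m_n})$ in $X^\xi$.*

*If $\xi\ge1$, these conditions are also equivalent to:*

4. *$(e_{l_n})$ dominates $(e_{m_n})$ in $X^k$ for every $k<\omega$.*

### Previous work

The equivalence of (1), (2) and (3) is the main theorem of Gasparis and Leung [3, Theorem 1.1]. Their proof rests on eight lemmas and three propositions: Lemmas 2.1–2.3, 3.2, 3.4 and 3.8–3.10, and Propositions 3.11–3.13. It uses decompositions into maximal Schreier sets, the repeated averages hierarchy, two numerical indices $\tau_\xi$ and $d_\xi$, higher-order spreading models, and Baire's theorem.

Their results are a key tool in the work on closed operator ideals by Beanland, Kania and Laustsen [2] and by Manoussakis and Pelczar-Barwacz [6]. Laustsen and Smith [4] proved counterparts for the Baernstein spaces and the $p$-convexifications of $X^1$. They use the index of order one and do not treat higher orders. I know of no proof for general finite order other than the original one.

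### What is new

The proof below uses none of the tools just listed and quotes no result about Schreier spaces. There are two main simplifications.

* We pass from order $k+1$ to order $k$ by a direct gliding hump. This replaces the analysis of repeated averages and the category argument.
* We compare an arbitrary map $L\to M$ with the increasing bijection only at order one, where it suffices to count points. Domination then passes to all higher orders by the recursive definition of $S_k$. This replaces the calculus of indices.

The second point also gives condition (4). The theorem of [3] transfers domination only to lower orders, and I have not found the upward implication in the literature.

Several ingredients have precedents. The lemma below is a standard kind of estimate; compare Odell [7] for order one and [3, Lemmas 3.14 and 4.2]. Step 1 is the reduction in [3, Proposition 3.13], proved directly by the classical sign averaging behind [5, Proposition 1.c.8]. The obstruction used in Step 2 also underlies [3, Proposition 3.11], and the splitting in Step 3 occurs inside the proof of [3, Proposition 3.12].

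Sections 2 and 3 contain the whole proof. Section 4 recovers the isomorphic classification and the continuum of incomparable subspaces obtained in [3].

## 2. A lemma

A *probability vector* is a nonnegative element of $c_{00}$ whose coordinates sum to $1$. It has norm at most $1$ in every $X^k$.

**Lemma.** *Let $0\le k<\omega$.*

*(a) Suppose that $(u_j)$ lies in the unit ball of $X^{k+1}$ and $\|u_j\|_k\to0$. Then, after passing to a subsequence, $\|\sum_{j\in J}u_j\|_{k+1}<2$ for every finite set $J$.*

*(b) Every infinite subset of $\mathbb N$ supports probability vectors $u$ with $\|u\|_k$ arbitrarily small.*

*Proof.* (a) Let $y$ be supported in $[1,p]$. A member of $S_{k+1}$ either misses $[1,p]$ or is a union of at most $p$ members of $S_k$. Hence
$$\|y+u_j\|_{k+1}\le\max\{1,\ \|y\|_{k+1}+p\|u_j\|_k\}.$$
So $\limsup_j\|y+u_j\|_{k+1}\le\max\{1,\|y\|_{k+1}\}$, and by density this holds for all $y\in X^{k+1}$. In particular, if $\|y\|_{k+1}<2$, then $\|y+u_j\|_{k+1}<2$ for all large $j$. Choose the subsequence one term at a time, applying this to the finitely many sums $y$ of terms already chosen, including $y=0$.

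(b) For $k=0$, take uniform distributions on large finite sets. If probability vectors $u_j$ satisfy $\|u_j\|_k\to0$, then the average of $r$ terms of the subsequence from (a) is a probability vector of $\|\cdot\|_{k+1}$-norm less than $2/r$. The claim follows by induction. ∎

## 3. Proof of the theorem

The implications (4)⇒(2)⇒(3) are trivial. For (3)⇒(1), take $Te_{l_n}=e_{m_n}$ and $\delta=1/2$. If $\xi=0$, then (2) always holds. It therefore remains to prove (1)⇒(4) when $\xi\ge1$.

Call a map $\theta:L\to M$ **$k$-bounded**, with constant $C$, if
$$|x|(A)\le C\|x\|_k\qquad\text{whenever }x\in c_{00},\ A\subseteq L\text{ and }\theta(A)\in S_k. \tag{$*$}$$
Let $\varphi:L\to M$ be the increasing bijection, $\varphi(l_n)=m_n$. By the definition of the norm, $(e_{l_n})$ dominates $(e_{m_n})$ in $X^k$ exactly when $\varphi$ is $k$-bounded.

Assume (1). For each $l\in L$, choose $\psi(l)\in M$ such that the coordinate $t_l=(Te_l)(\psi(l))$ satisfies $|t_l|>\delta$.

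### Step 1. The map $\psi$ is $\xi$-bounded.

Let $x\in c_{00}$ and $A\subseteq L$, with $F=\psi(A)\in S_\xi$. Since $(*)$ depends only on $|x|$, we may assume that $x(l)t_l\ge0$ for all $l\in A$. Take independent uniform signs $(\varepsilon_m)_{m\in F}$ and put
$$x_\varepsilon=\sum_{l\in A}\varepsilon_{\psi(l)}x(l)e_l .$$
Then $\|x_\varepsilon\|_\xi\le\|x\|_\xi$. The expectation of $\varepsilon_m\varepsilon_{\psi(l)}$ is $1$ if $m=\psi(l)$ and $0$ otherwise. Therefore
$$\delta\,|x|(A)\le\sum_{l\in A}x(l)t_l=\mathbb E\sum_{m\in F}\varepsilon_m\,(Tx_\varepsilon)(m)\le\|T\|\,\|x\|_\xi .$$

### Step 2. If $\psi$ is $(k+1)$-bounded, then it is $k$-bounded.

Let $C$ be the constant at order $k+1$. Every probability vector $u$ supported in a single fibre $\psi^{-1}(m)$ satisfies $1\le C\|u\|_{k+1}$. By part (b) of the lemma, all fibres are finite.

Suppose that $\psi$ is not $k$-bounded. Given $q\in\mathbb N$ and $\eta>0$, let $D$ be the finite set $\{l\in L:\psi(l)\le q\}$. Choose $x\in c_{00}$ and $A\subseteq L$ with
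$$\|x\|_k=1,\qquad \psi(A)\in S_k,\qquad |x|(A)>|D|+1/\eta .$$
Then $|x|(A\setminus D)>1/\eta$. Restricting $|x|$ to $A\setminus D$ and normalizing gives a probability vector $u$ with $\|u\|_k<\eta$. The set $\psi(\operatorname{supp}u)$ belongs to $S_k$ and has minimum greater than $q$.

Repeating this, we obtain probability vectors $u_j$ with $\|u_j\|_k\to0$ such that the sets $F_j=\psi(\operatorname{supp}u_j)$ belong to $S_k$ and satisfy $F_1<F_2<\cdots$. Pass to the subsequence given by part (a) of the lemma.

Since $\min F_r\ge r$, we have $F_r\cup\dots\cup F_{2r-1}\in S_{k+1}$. Applying $(*)$ at order $k+1$ to $u_r+\dots+u_{2r-1}$ and its support gives
$$r\le C\,\|u_r+\dots+u_{2r-1}\|_{k+1}\le 2C$$
for every $r$, a contradiction.

### Step 3. The map $\varphi$ is $1$-bounded.

By Steps 1 and 2, $\psi$ is both $1$-bounded and $0$-bounded, say with a common integer constant $C$. Applying $0$-boundedness to the indicator of a fibre shows that each fibre has at most $C$ points.

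Let $A\subseteq L$ be nonempty with $\varphi(A)\in S_1$. Write $\min A=l_n$, so that $|A|\le m_n$. Split $A$ into
$$A'=\{l\in A:\psi(l)\ge m_n\},\qquad A''=\{l\in A:\psi(l)<m_n\}.$$
The set $\psi(A')$ has at most $m_n$ points, all at least $m_n$, so it belongs to $S_1$. The set $A''$ lies in the fibres over $m_1,\dots,m_{n-1}$. It thus has at most $C(n-1)\le Cl_n$ points, all at least $l_n$, so it is a union of $C$ members of $S_1$. Hence, for every $x\in c_{00}$,
$$|x|(A)=|x|(A')+|x|(A'')\le 2C\|x\|_1 .$$

### Step 4. If $\varphi$ is $1$-bounded with constant $K$, then it is $k$-bounded with constant $K^k$ for every $k$.

The case $k=0$ holds because $\varphi$ is injective. Assume the claim for $k$. Let $x\in c_{00}$, and let $A\subseteq L$ be nonempty with $\varphi(A)\in S_{k+1}$. Since $\varphi$ is increasing, $A$ is a union of nonempty sets $A_1<\dots<A_r$ with $\varphi(A_j)\in S_k$ and $r\le\min\varphi(A)$.

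Apply the induction hypothesis to the restriction of $x$ to $A_j$. This gives a nonempty set $B_j\subseteq A_j$ with
$$B_j\in S_k,\qquad |x|(A_j)\le K^k|x|(B_j).$$
Put $b_j=\min B_j$ and $y=\sum_{j=1}^r|x|(B_j)\,e_{b_j}$. Whenever $\{b_j:j\in J\}\in S_1$, we have $\bigcup_{j\in J}B_j\in S_{k+1}$. Hence $\|y\|_1\le\|x\|_{k+1}$.

Finally, $\varphi(\{b_1,\dots,b_r\})\in S_1$ because $r\le\min\varphi(A)$. Applying $1$-boundedness to $y$ gives
$$|x|(A)\le K^k\,|y|(\{b_1,\dots,b_r\})\le K^{k+1}\|y\|_1\le K^{k+1}\|x\|_{k+1}.$$

By Steps 3 and 4, $\varphi$ is $k$-bounded for every $k<\omega$. This is (4). ∎

## 4. Two consequences

The first consequence is [3, Corollary 1.2(1)]. We follow the argument given there, with our lemma supplying the estimate.

**Corollary 1.** *Let $\xi<\omega$. If $X_L^\xi$ embeds isomorphically into $X_M^\xi$, then $(e_{l_n})$ dominates $(e_{m_n})$ in $X^k$ for all $k\le\xi$. Consequently, $X_L^\xi$ and $X_M^\xi$ are isomorphic if and only if these two sequences are equivalent in $X^\xi$.*

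*Proof.* Let $T$ be an isomorphic embedding with $\|T\|=1$. By the theorem, it suffices to show that $\inf_{l\in L}\|Te_l\|_0>0$. Suppose not. We claim that for each $k\le\xi$ there are probability vectors $x_j$ with $\|Tx_j\|_k\to0$ whose supports are successive subsets of $L$ belonging to $S_k$.

For $k=0$, a subsequence of $(e_l)_{l\in L}$ works, since no $Te_l$ is zero. Given such vectors for some $k<\xi$, apply part (a) of the lemma to $(Tx_j)$ and pass to the resulting subsequence. The averages
$$\frac1r\,(x_r+\dots+x_{2r-1}),\qquad r=1,2,4,8,\dots,$$
have successive supports belonging to $S_{k+1}$. Their images under $T$ have $\|\cdot\|_{k+1}$-norm less than $2/r$. This proves the claim.

At $k=\xi$ we obtain $\|x_j\|_\xi=1$ and $\|Tx_j\|_\xi\to0$, a contradiction. ∎

Together with condition (4), this shows that whether $X_L^\xi$ and $X_M^\xi$ are isomorphic does not depend on $\xi$, for $1\le\xi<\omega$.

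The second consequence is [3, Theorem 1.3]. It is proved there using Baire category and the Kuratowski–Mycielski theorem. We give an explicit construction from an almost disjoint family, a device also used in [2].

**Corollary 2.** *There are continuum many infinite sets $L\subseteq\mathbb N$ such that, for every $1\le\xi<\omega$, none of the complemented subspaces $X_L^\xi$ of $X^\xi$ embeds isomorphically into another.*

*Proof.* Each $X_L^\xi$ is complemented by the coordinate projection. Take continuum many infinite sets $P\subseteq\mathbb N$ with pairwise finite intersections, and put
$$L_P=\bigcup_{n\in P}\{n!,\ n!+1,\ \dots,\ (n+1)!-1\}.$$
Let $L=L_P$ and $M=L_Q$ with $P\ne Q$. By Corollary 1, it suffices to show that $(e_{l_i})$ does not dominate $(e_{m_i})$ in $X^1$.

Take $n\in P\setminus Q$ and let $I=\{n!,\dots,n\cdot n!\}$. For $i\in I$, the set $L$ contains $n!,\dots,n!+i-1$, so $l_i\le2i$. Also $m_i\ge i\ge n!$ and $n\notin Q$, so $m_i\ge(n+1)!$. In particular $\{m_i:i\in I\}\in S_1$. It follows that
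$$\Big\|\sum_{i\in I}\frac{e_{l_i}}{i}\Big\|_1\le\max_{i\in I}\frac{l_i}{i}\le2,
\qquad
\Big\|\sum_{i\in I}\frac{e_{m_i}}{i}\Big\|_1=\sum_{i\in I}\frac1i\ge\log n .$$
Since $P\setminus Q$ is infinite, domination fails. ∎
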